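\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{statement}[theorem]{Statement}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\id{\operatorname{id}}
\def\R{\mathbb R}
\def\C{\mathcal C}

\begin{document}

\title{Spheres in $\mathbb R^n$ whose disks are wild\\
and whose arcs are tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For every $n\geqslant 6$ we construct an $(n-1)$-sphere in $\R^n$
in which all $2$-cells are wild, whereas all arcs and all Cantor sets
are tame. Any $(n-3)$-cell in this sphere answers a question of
R.J.~Daverman (1990). The proof rests on a new embedding of
$\C\times\C$ in $\R^n$, where $\C$ is the Cantor set: a closed subset
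is wild exactly when it contains an open piece of a single slice
$\C\times\{s\}$. Feelers carry this wildness over to the sphere.
The result strengthens Daverman's examples of cells without tame
disks (1975), and is a high-dimensional counterpart of a theorem of
R.H.~Bing (1961).
\end{abstract}

\section{Introduction and Statements of Main Results}

Many wild objects owe their wildness to a Cantor set which they
contain. Such are the arcs and spheres obtained from the necklaces
of L.~Antoine \cite{Antoine} and W.A.~Blankinship \cite{Blankinship}.
General references on the subject are \cite{D-dec} and \cite{DV}.

R.H.~Bing found a different phenomenon. He constructed a $2$-sphere
in $\R^3$ which is wild at every point, although each of its arcs
is tame \cite{Bing}. Every $2$-cell in this sphere is wild, for the
simple reason that it has non-empty interior in the sphere.

In a cell of higher dimension, a $2$-cell has much more room to avoid
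the wildness. Nevertheless, R.J.~Daverman constructed $k$-cells
in $\R^n$, $3\leqslant k<n$, all of whose $2$-cells are wild
\cite{D-absence}. His method depends on the presence of wild Cantor
sets in these cells. Among the embedding questions of
\cite{D-problems} he asked whether this can be avoided:

\begin{quote}
Is there a cell of codimension three in $\R^n$ in which every $2$-cell
is wild in $\R^n$, but every arc (or at least every Cantor set) is tame?
\end{quote}

As far as we know, the question has remained open for cells of
dimension at least three. We answer both of its versions
affirmatively, for all such dimensions at once.

\begin{theorem}\label{main}
For every $n\geqslant 6$ there is an embedding $e:I^n\to\R^n$ such that
the sphere $\Sigma=e(\partial I^n)$ has the following properties:

(i) every $2$-cell in $\Sigma$ has non-simply connected complement
in $\R^n$, and hence is wild;

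(ii) every arc and every Cantor set in $\Sigma$ is tame in $\R^n$.

\noindent
In particular, for $2\leqslant k\leqslant n-1$ there is a $k$-cell
in $\R^n$ with properties (i) and (ii).
\end{theorem}

\begin{remark}
We comment on the scope of Theorem \ref{main}.

1) The proof gives more than (ii). Every finite graph in $\Sigma$ is
tame. Every compactum in $\Sigma$ of dimension at most one with trivial
\v Cech group $\check H^1$ is \emph{negligible}: singular disks can be
pushed off it by small moves (Definition~\ref{def-neg}).

2) For $n=5$ the cell in Daverman's question is itself a $2$-cell,
and classical examples suffice. Collapse an arc $J\subset\R^3$ with
non-simply connected complement to a point $p$, and take a disk in the
plane $\{p\}\times\R^2$ of $(\R^3/J)\times\R^2\cong\R^5$ \cite{AC}.
A compact subset of this plane is negligible precisely when it is
nowhere dense in the plane. So the substance of the question lies in
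the range $n\geqslant6$.

3) We do not decide whether a sphere as in Theorem~\ref{main} exists
for $n=4,5$, nor whether \emph{all} one-dimensional compacta in it
can be made negligible.
\end{remark}

The plan of the construction is taken from O.~Frolkina \cite{Frolkina}.
She embeds $\C\times\C$ in $\R^n$ by alternating two operations,
ramification and insertion of chains, so that every slice
$\C\times\{s\}$ is a wild Cantor set. Feelers then pass the wildness of
the slices to a family of disjoint compacta. We attach the slices to a
family of \emph{overlapping} compacta, so rich that every $2$-cell
contains one of them. To keep the arcs tame we need two new results.

The first one determines which subsets of $\C\times\C$ are wild.
Here $\C=\{0,1\}^{\mathbb N}$, the set $\C_\sigma$ consists of the
sequences beginning with the word $\sigma$, and $\Delta$ is the closed
unit disk in $\R^2$.

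\begin{theorem}\label{square}
Let $n\geqslant 6$. There is an embedding $A:\C\times\C\to\R^n$ with
the following properties.

(i) The complement of each $A(\C\times\{s\})$ is not simply connected.

(ii) For each $\varepsilon>0$ there is an $m$ for which the following
holds. Let $K\subset\C\times\C$ be a closed set containing none of the
sets $\C_\sigma\times\{s\}$ with $|\sigma|=m$, $s\in\C$. Then every map
$f:\Delta\to\R^n$ is $\varepsilon$-close to a map which misses $A(K)$
and agrees with $f$ at all points $x$ with
$\dist(f(x),A(\C\times\C))\geqslant\varepsilon$.

(iii) For a closed set $K$, the image $A(K)$ is negligible if and only
if $K$ meets each slice in a nowhere dense subset of that slice.
\end{theorem}

Ramified Antoine's necklaces do not have this property. There one may
choose a branch independently in each torus, and the resulting mixture
of slices is again a necklace. We exclude such mixtures by means of
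a finitely generated group isomorphic to its own square.

The second result supplies the compacta to which the slices are
attached. Families of compacta carry the Hausdorff metric.

\begin{theorem}\label{family}
Let $k\geqslant2$. There are compact families
$\mathcal B_1,\mathcal B_2,\ldots$ of non-empty compact subsets of
$\R^k$ such that:

(i) every $2$-cell in $\R^k$ contains a member of some $\mathcal B_i$;

(ii) if $E\in\mathcal B_i$, then every non-empty relatively open subset
of $E$ contains a compactum which admits an essential map to $S^1$;

(iii) for each $i$ and each $r>0$ there is a zero-dimensional compactum
$F\subset\R^k$ such that, for every $E\in\mathcal B_i$, each point of
$E$ is at distance less than $r$ from $F\cap E$.
\end{theorem}

Several other ideas used below have earlier sources.

Ramification goes back to W.T.~Eaton \cite{Eaton} and to
\cite{D-absence}. Daverman \cite{D-homog} obtained wild Cantor sets by
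first building a decomposition space and then recognizing it as a
manifold. We do the same, using the theorem of R.D.~Edwards
\cite{Edwards}. Our building blocks come from M.~Kervaire's
construction of homology spheres \cite{Kervaire}, and the group is due
to J.M.~Tyrer Jones \cite{TJ}.

The clasping argument of Subsection~\ref{clasps} is a version of the
method by which Daverman and Edwards approximate codimension two
manifolds by Cantor sets \cite{DE}.

\section{Preliminaries}

All maps are continuous, and all compacta are metric. We write
$I=[0,1]$, $S^1=\R/\mathbb Z$, and $S^n=\R^n\cup\{\infty\}$ for $n>1$.
The open $r$-neighborhood of a set or a point $X$ is denoted by
$O(X,r)$, and its closure by $\overline O(X,r)$. For $x\in\C$, the word
$x|m$ consists of the first $m$ terms of $x$. A map is \emph{essential}
if it is not null-homotopic. In Sections 2--4 we assume $n\geqslant6$.

A topological copy of a compact polyhedron in $\R^n$ is \emph{tame} if
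a homeomorphism of $\R^n$ takes it onto a polyhedron. A Cantor set is
\emph{tame} if a homeomorphism of $\R^n$ takes it into a line.
Otherwise they are \emph{wild}. By general position, a tame $2$-cell in
$\R^n$ has simply connected complement.

From dimension theory \cite{Engelking} we use the sum theorem and the
following fact: in a $d$-manifold, paths can be pushed off a closed set
of dimension at most $d-2$ by arbitrarily small moves.

\begin{definition}\label{def-neg}
A compact subset $X$ of a metric space $Y$ is \emph{negligible} if every
map $\Delta\to Y$ is a uniform limit of maps $\Delta\to Y-X$.
\end{definition}

\begin{statement}\label{neg}
(a) Every map $\Delta\to\R^n$ can be approximated by maps which miss a
given countable union of negligible compacta.

(b) A compactum $X\subset\partial I^n$ with $\dim X\leqslant n-3$ is
negligible in $\R^n$.
\end{statement}

\begin{proof}
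Part (a) is the Baire theorem. For (b), make the singular disk
transverse to the bicollared sphere $\partial I^n$. It then meets the
sphere along finitely many curves. Push these off $X$ within the
sphere, and taper the move off in the collar.
\end{proof}

A negligible compactum of dimension at most $n-3$ is $1$-LCC: small
loops in its complement contract in small subsets of the complement.
Thus the taming theorems of D.R.~McMillan \cite{McMillan} and of
J.L.~Bryant and C.L.~Seebeck \cite{BS} give the following; see also
\cite{DV}.

\begin{statement}\label{taming}
Negligible Cantor sets and negligible finite graphs in $\R^n$ are tame.
\end{statement}

A compactum in $S^n$ is \emph{cell-like} if it contracts in each of its
neighborhoods.

\begin{statement}\label{CE}
Let $\pi:S^n\to Y$ be a map onto a compactum, with cell-like
point-inverses. Suppose that $\pi$ is one-to-one over $Y-S$, where $S$
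is closed and finite-dimensional. Then:

(a) each map of a compact polyhedron to $Y$ can be approximated by maps
of the form $\pi\circ h$;

(b) for each open $V\subset Y$, the map $\pi^{-1}(V)\to V$ is a homotopy
equivalence;

(c) if any two maps $\Delta\to Y$ can be approximated by maps whose
images have no common point in $S$, then $Y$ is homeomorphic to $S^n$.
\end{statement}

Indeed, $Y-S$ is an $n$-manifold, so $Y$ is finite-dimensional, and
(a), (b) are standard properties of cell-like maps \cite{Lacher},
\cite{D-dec}. In (c), the remaining intersections form a compact subset
of $Y-S$ and are removed by general position. So $Y$ has the disjoint
disks property, and $\pi$ is a limit of homeomorphisms by Edwards'
theorem \cite{Edwards}, \cite{D-dec}.

We need feelers in a form which allows many of them to end at the same
point.

\begin{statement}\label{feelers}
Let $Z\subset\R^n-I^n$ be a zero-dimensional compactum, and let
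$g:Z\to\partial I^n$ be a map. There is a map $\Phi:Z\times I\to\R^n$
such that $\Phi(z,0)=z$, $\Phi(z,1)=g(z)$, and $\Phi$ is injective on
$Z\times(0,1)$. Moreover, $\Phi(Z\times(0,1))$ misses $Z\cup I^n$ and is
a countable union of negligible compacta.
\end{statement}

\begin{proof}
Let $X$ be the closure of $\R^n-I^n$. Consider the complete metric space
of maps $Z\times I\to X$ with the prescribed values on $Z\times\{0,1\}$.
It is non-empty, since $X$ is a connected polyhedron and $Z$ splits into
small clopen sets.

Enumerate the $2$-planes spanned by rational points as $P_1,P_2,\ldots$.
For $j\geqslant3$ consider the maps whose restriction to
$Z\times[\frac1j,1-\frac1j]$ has point-inverses of diameter less than
$\frac1j$ and misses $Z\cup I^n\cup P_1\cup\ldots\cup P_j$. They form an
open set. This set is dense. Indeed, the restriction has one-dimensional
domain, so it can be approximated by a $\frac1j$-map to a finite graph
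followed by an embedding of the graph in $X$. The graph can be pushed
off $\partial I^n$, off $Z$ and off the planes. The approximation then
extends over $Z\times I$ by the homotopy extension theorem.

Take $\Phi$ in all these sets. Each $\Phi(Z\times[\frac1j,1-\frac1j])$ is
negligible, because it misses all piecewise linear singular disks with
rational vertices.
\end{proof}

\section{Reduction of Theorem~\ref{main} to Theorems~\ref{square}
and~\ref{family}}

We first parametrize a compact family by the slices of $\C\times\C$.

\begin{statement}\label{param}
Let $\mathcal B$ be a non-empty compact family of non-empty compact
subsets of a compactum $X$. There is a map $q:\C\times\C\to X$ such that:

(a) the sets $E_s=q(\C\times\{s\})$ are exactly the members of
$\mathcal B$;

(b) for each word $\sigma$ there is an $r>0$ such that, for every $s$,
the set $q(\C_\sigma\times\{s\})$ contains $E_s\cap O(y,r)$ for some
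$y\in E_s$.
\end{statement}

\begin{proof}
Choose a map $s\mapsto E_s$ of $\C$ onto $\mathcal B$. A \emph{section}
is a map $y:\C\to X$ with $y(s)\in E_s$ for all $s$. By the
zero-dimensional selection theorem \cite{Michael}, a section passes
through each point of each $E_s$. Put $r_m=2^{-m}(1+\diam X)$.

For a section $y$ and an integer $m$, the pairs $(s,z)$ with $z\in E_s$
and $\dist(z,y(s))\leqslant r_m$ form a compact set. For each such pair
take a section through $z$, and replace it by $y$ outside a small clopen
neighborhood of $s$. By compactness we obtain finitely many sections
$y'$, all $2r_m$-close to $y$, such that each pair satisfies
$\dist(z,y'(s))<r_{m+1}$ for some $y'$. Call them the successors of $y$
at level $m+1$. Allowing repetitions, we take at least two successors.

Starting from any section at level $0$, we get a tree. Identify its
space of branches with $\C$. For a branch $x=(y_0,y_1,\ldots)$ put
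$q(x,s)=\lim y_m(s)$; the convergence is uniform. Each point of $E_s$
within $r_m$ of $y_m(s)$ equals $q(x,s)$ for some branch $x$ through the
vertex $y_m$. This gives (a) and (b).
\end{proof}

Identify $\R^{n-1}$ with the complement of a point in $\partial I^n$,
and take the families $\mathcal B_i$ of Theorem~\ref{family}. Every
$2$-cell in $\partial I^n$ has a subcell missing that point, and so
contains a member of some $\mathcal B_i$.

Call a compactum $X\subset\partial I^n$ \emph{thin} if
$\dim X\leqslant1$ and $X\cap E$ is nowhere dense in $E$ for each
$E\in\bigcup_i\mathcal B_i$. Finite unions of thin sets are thin.
If $\dim X\leqslant1$ and $\check H^1(X)=0$, then every map of a closed
subset of $X$ to $S^1$ extends over $X$ and is inessential. Such an $X$
is thin by Theorem~\ref{family}(ii). In particular, zero-dimensional
compacta, arcs and finite graphs are thin.

\medskip
\underline{Step 1. A null sequence of maps.}
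Let $q_i$ be given by Statement~\ref{param} for $\mathcal B_i$. Choose
$m_i$ so that $\diam q_i(\C_\sigma\times\C_\tau)<\frac1i$ whenever
$|\sigma|=|\tau|=m_i$. List the restrictions of the $q_i$ to all these
products. Identifying each product with $\C\times\C$ by deleting the
initial words, we get maps $g_1,g_2,\ldots:\C\times\C\to\partial I^n$
such that:

(P1) the diameters of their images tend to zero;

(P2) each $2$-cell in $\partial I^n$ contains some
$g_\nu(\C\times\{s\})$;

(P3) no thin set contains a set $g_\nu(\C_\sigma\times\{s\})$;

(P4) for each $\nu$ and $m$, some thin set meets all the sets
$g_\nu(\C_\sigma\times\{s\})$ with $|\sigma|=m$, $s\in\C$.

Here (P3) follows from Statement~\ref{param}(b), and (P4) follows from
the same statement together with Theorem~\ref{family}(iii).

\medskip
\underline{Step 2. The decomposition.}
Take a Cantor set $Z_0$ on a segment in $\R^n-I^n$, and a map $g_0$ of
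$Z_0$ onto $\partial I^n$. For $\nu\geqslant1$ choose $p_\nu\in Z_0$ with
$g_0(p_\nu)\in g_\nu(\C\times\C)$. Choose pairwise disjoint closed balls
$D_\nu\subset O(p_\nu,\frac1\nu)-(Z_0\cup I^n)$. In the interior of
$D_\nu$ place a similar copy $Z_\nu$ of the set $A(\C\times\C)$ from
Theorem~\ref{square}, and regard $g_\nu$ as defined on $Z_\nu$.

Then $Z=\bigcup_{\nu\geqslant0}Z_\nu$ is a zero-dimensional compactum.
By (P1), the maps $g_\nu$ combine into a continuous map $g$ of $Z$ onto
$\partial I^n$. Take $\Phi$ from Statement~\ref{feelers}. For
$x\in\partial I^n$, the set $\Phi(g^{-1}(x)\times I)$ is a cone with
vertex $x$, hence cell-like. These cones are the point-inverses of a
map $\Phi(Z\times I)\to\partial I^n$. Therefore, collapsing each of them
to a point, we obtain a compactum $Y$ and a quotient map $\pi:S^n\to Y$.

The map $\pi$ embeds $I^n$, and Statement~\ref{CE} applies with
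$S=\pi(\partial I^n)$. For $X\subset\partial I^n$ we have
\begin{equation}\label{preimage}
\pi^{-1}\pi(X)=X\ \cup\ \Phi\bigl(g^{-1}(X)\times(0,1)\bigr)\ \cup\
g^{-1}(X).
\end{equation}

\medskip
\underline{Step 3. If $X$ is thin, then $\pi(X)$ is negligible in $Y$.}
The set $X$ is negligible in $\R^n$ by Statement~\ref{neg}(b). So is
$Z_0$, which lies on a segment. For $\nu\geqslant1$, the set
$g^{-1}(X)\cap Z_\nu$ is negligible by (P3) and
Theorem~\ref{square}(iii). Thus \eqref{preimage} is a countable union of
negligible compacta. Apply Statements \ref{CE}(a) and \ref{neg}(a).

\medskip
\underline{Step 4. $Y$ is a sphere.}
Let $f_1,f_2:\Delta\to Y$ be given. Approximate $f_1$ by $\pi\circ h$,
where $h:\Delta\to\R^n$ is piecewise linear and in general position.
Then $h(\Delta)$ misses $Z_0$, and $L=h(\Delta)\cap\partial I^n$ is a
finite graph. The compact set $h(\Delta)$ meets only finitely many of
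the balls $D_\nu$, say only those with $\nu\leqslant\nu_0$.

Fix an arbitrarily small $\varepsilon>0$ with
$O(Z_\nu,2\varepsilon)\subset D_\nu$ for $1\leqslant\nu\leqslant\nu_0$.
Let $m(\nu)$ be the number given by Theorem~\ref{square}(ii) for $Z_\nu$
and $\varepsilon$. By (P4), there is a thin set $F$ which meets every
$g_\nu(\C_\sigma\times\{s\})$ with $1\leqslant\nu\leqslant\nu_0$ and
$|\sigma|=m(\nu)$. By Step 3, we can approximate $f_2$ by a map $f_2'$
missing $\pi(L\cup F)$. Put
$$
X=\{x\in\partial I^n \mid \pi(x)\in f_2'(\Delta)\}.
$$

As $X\cap L=\emptyset$, the map $h$ misses $X$. As $X\cap F=\emptyset$,
the closed set $g_\nu^{-1}(X)$ contains no $\C_\sigma\times\{s\}$ with
$|\sigma|=m(\nu)$, for $1\leqslant\nu\leqslant\nu_0$. Hence $h$ can be
pushed off these sets by $\varepsilon$-moves taking place in the balls
$D_\nu$. The new map misses the compact set $X\cup g^{-1}(X)$. By
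Statement~\ref{neg}(a), a further small move gives a map $h'$ which
misses the whole set \eqref{preimage}.

The images of $\pi\circ h'$ and $f_2'$ have no common point in $S$.
By Statement~\ref{CE}(c), $Y\cong S^n$.

\medskip
\underline{Step 5. Conclusion.}
Identify $Y-\{\pi(\infty)\}$ with $\R^n$, and put $e=\pi|_{I^n}$. Step 3
and Statement~\ref{taming} give property (ii).

Let $B\subset\partial I^n$ be a $2$-cell. By (P2), the set
$\pi^{-1}\pi(B)$ contains a whole slice of some $Z_\nu$. By
Theorem~\ref{square}(i), some loop is essential in the complement of this
slice. Since $\dim\pi^{-1}\pi(B)=2$ by \eqref{preimage}, the loop can be
pushed off $\pi^{-1}\pi(B)$. So $S^n-\pi^{-1}\pi(B)$ is not simply
connected. By Statement~\ref{CE}(b), neither is $Y-\pi(B)$. Deleting one
point does not change the fundamental group, and (i) follows.
\qed

\section{Proof of Theorem~\ref{square}}

As in \cite{Frolkina}, the defining sequence alternates two operations.
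Ramification determines the next digit of $s$, and insertion of a chain
determines the next digit of the other coordinate. Solid tori are
replaced by copies of a contractible manifold $W$, and a chain consists
of just two copies.

\subsection{The groups}

A group is \emph{superperfect} if its integral homology groups $H_1$ and
$H_2$ vanish.

By \cite{TJ}, there is a non-trivial finitely generated group $T$ with
$T\cong T\times T$. Fix such an isomorphism. Let $\iota_0,\iota_1:T\to T$
be the inclusions of the factors and $r_0,r_1:T\to T$ the projections.
Thus $r_i\iota_i=\id$, the map $r_i\iota_{1-i}$ is trivial, and
$\iota_0(T)\cup\iota_1(T)$ generates $T$. The abelianization of $T$ is
finitely generated and isomorphic to its square, so $T$ is perfect.

\begin{lemma}\label{groups}
There are finitely presented superperfect groups $\Gamma$, $\Lambda$,
epimorphisms $j:\Gamma\to\Lambda$, $\rho':\Lambda\to T$, and homomorphisms
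$a_0,a_1:\Gamma\to\Lambda$ such that $a_0(\Gamma)\cup a_1(\Gamma)$
generates $\Lambda$, and $\rho'a_i=\iota_i\rho$, where $\rho=\rho'j$.
\end{lemma}

\begin{proof}
Write $T$ as a quotient of a finitely generated free group $F$, and lift
$\iota_i$ to endomorphisms $u_i$ of $F$. A finite set $P$ of relators of
$T$ already defines a perfect quotient $\Gamma_0$ of $F$. Define
$\Lambda_0$ by the relators $P\cup u_0(P)\cup u_1(P)$, together with
finitely many relators of $T$ expressing the generators of $F$ as
products of elements of $u_0(F)\cup u_1(F)$. The identity of $F$ and the
$u_i$ induce three homomorphisms $\Gamma_0\to\Lambda_0$. All requirements
now hold, except possibly the vanishing of $H_2$.

Pass to the universal central extensions $\Gamma$, $\Lambda$ of
$\Gamma_0$, $\Lambda_0$ \cite[\S5]{Milnor}. These are superperfect, and
the three homomorphisms lift to them. They are finitely presented, since
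the kernels $H_2(\Gamma_0)$ and $H_2(\Lambda_0)$ are finitely generated
abelian groups. Finally, a subgroup of $\Lambda$ which maps onto
$\Lambda_0$ contains $[\Lambda,\Lambda]=\Lambda$. Hence $j$ is onto, and
the images of $a_0,a_1$ generate $\Lambda$.
\end{proof}

\subsection{The manifolds}

The next lemma is Kervaire's construction \cite{Kervaire} in relative
form.

\begin{lemma}\label{handles}
Let $Q_0$ be a compact, smooth, stably parallelizable manifold of
dimension $d\geqslant6$ with acyclic components. Let
$V_0\subset\partial Q_0$ be open, and suppose that $(Q_0,V_0)$ is
$2$-connected on each component. Let homomorphisms be given from the
fundamental groups of the components to a finitely presented
superperfect group $\Pi$.

Then, attaching handles along $V_0$, one can obtain an acyclic manifold
$Q$ with $\pi_1(Q)=\Pi$ in which the inclusions induce the given
homomorphisms. If $V\subset\partial Q$ is the result of the surgeries on
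$V_0$, then $(Q,V)$ is $2$-connected.
\end{lemma}

\begin{proof}
Attach orientable $1$-handles to connect the components and to add the
generators of $\Pi$. Attach $2$-handles to impose the relations of $\Pi$
and to identify the generators of the old groups with their images.
The framings can be chosen so that the resulting manifold $Q_1$ is
stably parallelizable. Then $\pi_1(Q_1)=\Pi$, the group $H_2(Q_1)$ is
free abelian of finite rank, and the other reduced homology groups
vanish.

Handles of index at most $3$ have dual handles of index at least
$d-3\geqslant3$. So attaching them preserves the $2$-connectedness of
the pair. Since $H_2(\Pi)=0$, Hopf's theorem shows that a basis of
$H_2(Q_1)$ is represented by $2$-spheres, which may be taken in the
surgered $V_0$. As $d-1\geqslant5$, they may be taken embedded and
disjoint. Their normal bundles are stably trivial of rank at least $3$,
hence trivial. Attach $3$-handles along them.
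\end{proof}

Apply the lemma to the $n$-ball, its whole boundary, and $\Pi=\Gamma$.
We obtain an acyclic $n$-manifold $N$ whose boundary $H$ is a homology
sphere, with $\pi_1(H)=\pi_1(N)=\Gamma$. Being acyclic, $N$ is stably
parallelizable. Every PL homology sphere of dimension at least $5$
bounds a compact contractible PL manifold \cite{Kervaire}. Let $W$ be
such a manifold with $\partial W=H$.

\begin{statement}\label{blocks}
Let $\Pi$ be finitely presented and superperfect. Let
$\varphi,\varphi_0,\varphi_1:\Gamma\to\Pi$ be homomorphisms such that the
images of $\varphi_0,\varphi_1$ generate $\Pi$. Then there are two PL
embeddings of $W$ in its own interior, with disjoint images, such that
the closure $M$ of the complement of the images has fundamental group
$\Pi$. The inclusions of $\partial W$ and of the two inner copies of $H$
in $M$ induce $\varphi,\varphi_0,\varphi_1$, respectively.
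\end{statement}

Here $H$ has a fixed base point, and its three copies are joined to a
base point of $M$ by suitable arcs, which we fix.

\begin{proof}
Apply Lemma~\ref{handles} to three copies of $N\times I$, with $V_0$ the
union of the interiors of the three copies of $N\times\{1\}$, and to the
three homomorphisms. The boundary of the resulting manifold is a homology
$n$-sphere. Delete from it the interiors of the three copies of
$N\times\{0\}$. The remaining manifold $M$ has the required group and
the required boundary homomorphisms.

Fill in the second and the third boundary components of $M$ with copies
of $W$, and call the result $W'$. It is simply connected by van Kampen's
theorem. Filling with $N$ instead would give an acyclic manifold, by
duality. There is a homology equivalence $N\to W$ which is the identity
on $H$, so $W'$ is acyclic too. Thus $W'$ is contractible.

The homotopy sphere $W\cup_H W'$ is a PL sphere, and a ball bounded by it
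is a relative $h$-cobordism between $W$ and $W'$. By the $h$-cobordism
theorem \cite{RS}, there is a PL homeomorphism $W'\to W$ which is the
identity on $H$.
\end{proof}

We use this statement twice.

\emph{Ramification.} For $\Pi=\Lambda$ and the homomorphisms
$j,a_0,a_1$, we get embeddings $b_0,b_1:W\to W$ with complementary
manifold $R$.

\emph{Chain.} For $\Pi=\Gamma$ and three identity homomorphisms, we get
embeddings $c_0,c_1:W\to W$ with complementary manifold $M$.

\subsection{The defining sequence}

The manifold $N\cup_H W$ is a simply connected homology sphere, so we
identify it with $S^n$. For words $\sigma,\tau$ of the same length $m$,
put
$$
W_{\sigma,\tau}=
b_{\tau_1}c_{\sigma_1}b_{\tau_2}c_{\sigma_2}\cdots
b_{\tau_m}c_{\sigma_m}(W).
$$
For a closed set $K\subset\C\times\C$, put
$$
\widehat K=\bigcup_{(x,s)\in K}\ \bigcap_m W_{x|m,\,s|m}.
$$
This is a compact set. The fixed arcs in all the copies of $R$ and $M$
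form a tree, along which we transport base points.

\begin{lemma}\label{survive}
For each $s\in\C$, there is an epimorphism of the fundamental group of
$S^n-\widehat{\C\times\{s\}}$ onto a non-trivial group. It remains onto
when restricted to the loops of any $\partial W_{\sigma,s|m}$.
\end{lemma}

\begin{proof}
Let $T_s$ be the direct limit of the sequence
$$
T\xrightarrow{\ r_{s_1}\ }T\xrightarrow{\ r_{s_2}\ }T\longrightarrow\cdots,
$$
and let $p_m:T\to T_s$ be the canonical epimorphisms, so that
$p_m=p_{m+1}r_{s_{m+1}}$. The group $T_s$ is non-trivial. Otherwise the
finitely many generators of $T$ would die at a finite stage, which is
impossible because the $r_i$ are onto.

The complement in question is a tree of manifolds glued along copies of
$H$. By van Kampen's theorem, it suffices to define compatible
homomorphisms on the pieces. On $N$ take $p_0\rho$. On the outermost copy
of $R$ in $W_{\sigma,s|m}$ take $p_m\rho'$. This restricts to $p_m\rho$ on
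the outer boundary, and to $p_m\iota_i\rho$ on the $i$-th inner boundary.

For $i\ne s_{m+1}$ the latter homomorphism is trivial, and we extend it
trivially over the adjacent copy of $W$. For $i=s_{m+1}$ it equals
$p_{m+1}\rho$, and we take the same homomorphism on the adjacent copy of
$M$. Continue by induction.
\end{proof}

The next lemma says that mixtures of slices cause no obstruction.

\begin{lemma}\label{kill}
Let $|\sigma|=|\tau|$. Suppose that a closed set $K\subset\C\times\C$
contains none of the sets $\C_\sigma\times\{s\}$, $s\in\C_\tau$. Then
every loop in $\partial W_{\sigma,\tau}$ contracts in
$W_{\sigma,\tau}-\widehat K$.
\end{lemma}

\begin{proof}
The construction repeats itself inside $W_{\sigma,\tau}$, so we may assume
that both words are empty. For words $\alpha,\beta$ of equal length, let
$$
h_{\alpha,\beta}:\Gamma\to\pi_1(W-\widehat K)
$$
be induced by the inclusion of $\partial W_{\alpha,\beta}$. Let
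$\lambda_{\alpha,\beta}$ be the homomorphism of $\Lambda$ induced by the
outermost copy of $R$ in $W_{\alpha,\beta}$. By the choice of $R$ and $M$,
\begin{equation}\label{rec}
h_{\alpha,\beta}=\lambda_{\alpha,\beta}\,j,\qquad
h_{\alpha 0,\beta i}=h_{\alpha 1,\beta i}=\lambda_{\alpha,\beta}\,a_i .
\end{equation}
Since $j$ is onto, $h_{\alpha,\beta}$ determines $\lambda_{\alpha,\beta}$.
By induction on the length, $h_{\alpha,\beta}$ \emph{does not depend on
$\alpha$}. Denote it by $h_\beta$.

Every slice has a point outside $K$. By compactness, there is an $l$ such
that for each $\beta$ of length $l$ one can find $\alpha$ of length $l$
with $(\C_\alpha\times\C_\beta)\cap K=\emptyset$. Then the contractible
set $W_{\alpha,\beta}$ misses $\widehat K$. Hence $h_\beta$ is trivial for
all $\beta$ of length $l$.

If $h_{\beta0}$ and $h_{\beta1}$ are trivial, then so is $h_\beta$. This
follows from \eqref{rec}, because the images of $a_0,a_1$ generate
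$\Lambda$. Descending to the empty word, we obtain the lemma.
\end{proof}

\subsection{Passage to the quotient}

The sets $\bigcap_m W_{x|m,s|m}$ are cell-like, and they are the
components of a compactum. Collapse each of them to a point. We get a map
$\pi:S^n\to Y$ and an embedding $A:\C\times\C\to Y$. Statement~\ref{CE}
applies with $S=A(\C\times\C)$. The diameters of the sets
$\pi(W_{\sigma,\tau})$ tend to zero uniformly as $|\sigma|\to\infty$.

\begin{statement}\label{push}
Suppose that $\diam\pi(W_{\sigma,\tau})<\delta$ whenever
$|\sigma|=|\tau|=m$. If a closed set $K$ contains no
$\C_\sigma\times\{s\}$ with $|\sigma|=m$, then every map $f:\Delta\to Y$
is $2\delta$-close to a map missing $A(K)$.
\end{statement}

\begin{proof}
By doubling, extend $f$ over $S^2$. Take $h:S^2\to S^n$ transverse to the
$\partial W_{\sigma,\tau}$ with $|\sigma|=m$, such that $\pi\circ h$ is
$\delta$-close to $f$. Each $h^{-1}(W_{\sigma,\tau})$ is a compact
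surface. By Lemma~\ref{kill}, the restriction of $h$ to its boundary is
null-homotopic in $W_{\sigma,\tau}-\widehat K$. So this restriction
extends to a map of the surface into $W_{\sigma,\tau}-\widehat K$.
Replace $h$ by these extensions, and compose with $\pi$.
\end{proof}

For $i=0,1$, the set $K_i=\{(x,s)\mid x_{m+1}=i\}$ satisfies the
hypothesis on $K$. Given two singular disks, push the first off $A(K_0)$
and the second off $A(K_1)$. They then have no common point in $S$.
Hence $Y\cong S^n$. Delete a point outside $S$, and identify the rest of
$Y$ with $\R^n$.

Property (i) follows from Lemma~\ref{survive} and Statement~\ref{CE}(b).

To prove (ii), choose $m$ so large that the map $f'$ given by
Statement~\ref{push} satisfies $|f'-f|<\varepsilon/2$ wherever
$\dist(f,S)\leqslant\varepsilon$. Let $\phi:\R^n\to I$ equal $1$ on
$\overline O(S,\varepsilon/2)$ and $0$ outside $O(S,\varepsilon)$. Take
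the map $f+\phi(f)(f'-f)$ where $\dist(f,S)\leqslant\varepsilon$, and $f$
elsewhere. It agrees with $f'$ where $\dist(f,S)\leqslant\varepsilon/2$,
and it misses $S$ at all other points.

The ``if'' part of (iii) follows from (ii). Conversely, let
$K\supset\C_\sigma\times\{s\}$, and take $x\in\C_\sigma$. By
Lemma~\ref{survive}, arbitrarily small neighborhoods of $A(x,s)$ contain
loops in $\R^n-S$ which are essential in the complement of
$A(\C\times\{s\})$. Near $A(x,s)$ this slice is contained in $A(K)$. So
small singular disks bounded by these loops cannot be pushed off $A(K)$.
\qed

\section{Proof of Theorem~\ref{family}}

An arbitrary $2$-cell may have long and very thin tentacles, so limits of
$2$-cells may look locally like arcs. We select a part of the $2$-cell
near which it contains essential loops at every scale. These loops are
detected by finite lists which do not depend on the $2$-cell, and this
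makes the family compact.

\subsection{Tests}

\begin{definition}
A \emph{test} is a pair $t=(U,\alpha)$, where $U\subset\R^k$ is a bounded
open set and $\alpha:\overline U\to S^1$ is a map. The test \emph{lies in}
a set $X$ if $U\subset X$. A $2$-cell $B$ \emph{winds in} $t$ if $\alpha$
has non-zero degree on some loop in $B\cap U$. A compactum $E$
\emph{passes} $t$ if $\alpha$ is essential on $E\cap\overline U$.
\end{definition}

A map to $S^1$ which is inessential on a compact set is inessential on a
neighborhood of it. Hence passing a given test is preserved by Hausdorff
limits. It is also preserved by enlarging the compactum. If a $2$-cell $B$
does not wind in $(U,\alpha)$, then $\alpha|_{B\cap U}$ lifts to a real
function, since $B\cap U$ is locally path connected.

A \emph{tube} is a map $\psi:\R^k\to\R^2$ for which
$T_\psi=\{|\psi|\leqslant1\}$ is compact. It determines the test
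$$
t_\psi=\bigl(\{\tfrac12<|\psi|<1\},\ \arg\psi\bigr),
$$
where the argument takes values in $\R/\mathbb Z$. A $2$-cell $B$
\emph{crosses} $\psi$ if $\arg\psi$ has non-zero degree on some loop in
$B-T_\psi$.

\begin{lemma}\label{zero}
If $B$ does not wind in $t_\psi$, then there is a map
$\psi':B\to\R^2-\{0\}$ such that $\psi'=\psi$ where $|\psi|\geqslant1$,
and $|\psi'|<1$ where $|\psi|<1$. Consequently, if $B$ crosses $\psi$,
then it winds in $t_\psi$.
\end{lemma}

\begin{proof}
Lift $\arg\psi$ to a real function $a$ on $B\cap\{\frac12<|\psi|<1\}$.
Let $\lambda:I\to I$ equal $0$ on $[0,\frac23]$ and $1$ on $[\frac34,1]$.
Where $|\psi|<1$, let $\psi'$ have modulus $\max(|\psi|,\frac34)$ and
argument $\lambda(|\psi|)\,a$, understood as $0$ for
$|\psi|\leqslant\frac12$. The last assertion holds because $B$ is simply
connected.
\end{proof}

Let $\mathcal L=(\mathcal L_1,\mathcal L_2,\ldots)$ be a sequence of
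\emph{finite} sets of tests. A point $x$ of a $2$-cell $B$ is
\emph{$\mathcal L$-regular} if, for every $j$, the cell $B$ winds in some
test of $\mathcal L_j$ lying in $O(x,2^{-j})$.

In the next two subsections, $t=(U,\alpha)$ is a fixed test with
$U\ne\emptyset$, and $U^*=O(U,\diam U)$.

\subsection{Regular points in a fixed zero-dimensional set}\label{clasps}

\begin{statement}\label{point}
There are a compactum $F_t\subset U^*$ with $\dim F_t\leqslant0$ and a
sequence $\mathcal L$ such that every $2$-cell which winds in $t$ has an
$\mathcal L$-regular point in $F_t$.
\end{statement}

\begin{proof}
Let $J_0,J_1\subset\R^2\times\R$ be the boundaries of the half-strips
$$
[-\tfrac12,\tfrac12]\times\{0\}\times(-\infty,1]
\quad\text{and}\quad
\{0\}\times[-\tfrac12,\tfrac12]\times[-1,\infty),
$$
with their corners rounded. These two lines form a clasp inside the
cylinder $\Delta\times\R$. By the Wirtinger presentation, the group of
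$\R^3-(J_0\cup J_1)$ is free on two meridians, and a loop going once around
the cylinder is conjugate to their commutator. In particular, this loop
has infinite order.

Each $J_i$ separately is unknotted. So there is a diffeomorphism
$\R^3\cong\R^2\times\R$, with first component $\chi_i$, such that
$J_i=\{\chi_i=0\}$ and $V_i=\{|\chi_i|\leqslant2\}$ lies in the
$\frac1{10}$-neighborhood of $J_i$.

Given a tube $\psi$ and a map $u:\R^k\to\R$, put
$\psi_i=\chi_i\circ(\psi,u)$. Then $T_{\psi_0}$ and $T_{\psi_1}$ are
disjoint closed subsets of $T_\psi$, contained in $\{u\leqslant2\}$ and
$\{u\geqslant-2\}$, respectively. We claim that \emph{a $2$-cell $B$ which
crosses $\psi$ crosses $\psi_0$ or $\psi_1$}.

Take a loop in $B-T_\psi$ of non-zero degree and contract it in $B$.
Composing with $(\psi,u)$, we get a map $f:\Delta\to\R^3$ whose boundary
goes around the cylinder a non-zero number of times. Approximate $f$
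closely by a map transverse to $\partial V_0$ and $\partial V_1$. Each
circle in the preimage of $\partial V_i$ gives a loop in $B-T_{\psi_i}$.
The degree of $\arg\psi_i$ on this loop is the class of the circle in
$\pi_1(\partial V_i)=\mathbb Z$. If all these degrees vanish, we can
redefine the map on the disks bounded by the outermost circles, sending
them into $\partial V_0\cup\partial V_1$. The new map misses
$J_0\cup J_1$, which is impossible. This proves the claim.

By Tietze's theorem, there is a map $\psi:\R^k\to\R^2$ with modulus $2$
and argument $\alpha$ on $\overline U$, which equals $(2,0)$ outside
$U^*$. It is a tube with $T_\psi\subset U^*$, and every $2$-cell winding
in $t$ crosses it. Split it repeatedly, obtaining tubes $\psi_w$ indexed
by binary words. At each step we have a rectangular box containing the
current set $T_{\psi_w}$. If its $l$-th side has midpoint $a$ and length
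$b$, then the choice $u(x)=12(x_l-a)/b$ shortens this side to $\frac23b$
for both new tubes. Let $l$ run cyclically through $1,\ldots,k$. Then the
diameters of the $T_{\psi_w}$ tend to zero uniformly.

Put $F_t=\bigcap_m\bigcup_{|w|=m}T_{\psi_w}$. Let $\mathcal L_j$ consist of
the tests $t_{\psi_w}$ at some level where all diameters are less than
$2^{-j}$. A $2$-cell $B$ winding in $t$ crosses all the tubes along some
infinite branch. By Lemma~\ref{zero}, it winds in the corresponding tests.
The common point of these tubes lies in $B\cap F_t$ and is
$\mathcal L$-regular.
\end{proof}

\subsection{Essential sets of regular points}

Choose $\varepsilon\in(0,\diam U)$ so that $\alpha$ extends over the
closure of $U^+=O(U,\varepsilon)$. Fix an extension, and put
$t^+=(U^+,\alpha)$.

The following lemma gives an alternative. Either an essential loop can be
rerouted around a small ball, or the cell winds in a specific test near
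that ball.

\begin{lemma}\label{corner}
Let $V$ be a non-empty open set with $O(V,\delta)\subset U^+$. Suppose
that $\alpha$ is inessential on $U^+\cap O(y,3r)$. Consider the tube
$$
\psi(x)=\Bigl(\frac{2\dist(x,V)}{\delta}-1,\ \frac{|x-y|}{r}-2\Bigr).
$$
Then $t_\psi$ lies in $O(y,3r)$. Every $2$-cell $B$ which winds in
$(V,\alpha)$ winds either in
$\bigl(O(V,\delta)-\overline O(y,r),\alpha\bigr)$ or in $t_\psi$.
\end{lemma}

\begin{proof}
The first assertion is clear. Suppose that $B$ winds in neither of the two
tests. Then $\alpha$ has a real lift $a_1$ on
$B\cap O(V,\delta)-\overline O(y,r)$. It also has a real lift $a_2$ on
$B\cap O(V,\delta)\cap O(y,3r)$. The difference $\mu=a_1-a_2$ is a locally
constant integer function on
$$
G=B\cap O(V,\delta)\cap\{r<|x-y|<3r\}.
$$

Take $\psi'$ from Lemma~\ref{zero}. Its values lie in the half-plane
$\{(u,v)\mid u\geqslant-1\}$ and avoid the origin. Let $\Omega$ be the
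closed triangle with vertices $(0,0)$ and $(-1,\pm\frac12)$. On
$\Omega-\{0\}$ put $\theta(u,v)=\frac12-\frac vu$. This function equals $0$
on the lower side of $\Omega$ and $1$ on the upper side. If
$\psi'(x)\in\Omega$, then $|\psi(x)|<1$ or $\psi(x)\in\Omega$. In both
cases $x\in G$. So we may define $\beta:B\to\R/\mathbb Z$ by
$$
\beta(x)=\mu(x)\,\theta(\psi'(x))\ \text{ if }\psi'(x)\in\Omega,
\qquad \beta(x)=0\ \text{ otherwise}.
$$
This map is continuous, since $\theta\circ\psi'$ equals $0$ or $1$ on the
frontier of $(\psi')^{-1}(\Omega)$ in $B$. It is inessential, since $B$ is
contractible.

On $B\cap V$ we have $\psi'=\psi=(-1,v)$, where $v=|x-y|/r-2$. There the
map $\alpha+\beta$ has a continuous real lift: take $a_2$ for
$v\leqslant-\frac12$, take $a_2+\mu\,(\frac12+v)$ for
$|v|\leqslant\frac12$, and take $a_1$ for $v\geqslant\frac12$. Hence
$\alpha$ is inessential on $B\cap V$, a contradiction.
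\end{proof}

\begin{statement}\label{loop}
There is a sequence $\mathcal L$ such that every $2$-cell which winds in
$t$ contains a compactum $L\subset U^*$ which passes $t^+$ and consists of
$\mathcal L$-regular points.
\end{statement}

\begin{proof}
For each $j$, choose a positive $\eta_j<2^{-j-2}$ so small that $\alpha$
is inessential on the intersection of $U^+$ with any ball of radius
$3\eta_j$. Cover $\overline{U^+}$ by finitely many open balls of radius
$\eta_j/2$. List the balls of all these covers in one sequence
$O(y_i,r_i/2)$, $i\geqslant1$. Choose $\delta_i>0$ so that the tails
$\varepsilon_i=\sum_{l>i}\delta_l$ satisfy $\varepsilon_0<\varepsilon$ and
$\varepsilon_i<r_i/2$.

Let $B$ wind in $t$. We define open sets $U_i$ such that $B$ winds in
$(U_i,\alpha)$, starting with $U_0=U$. Apply Lemma~\ref{corner} to
$U_{i-1},\delta_i,y_i,r_i$.

{\it Case 1.} The first alternative holds. Put
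$U_i=O(U_{i-1},\delta_i)-\overline O(y_i,r_i)$.

{\it Case 2.} It does not hold. Put $U_i=U_{i-1}$. Then $B$ winds in the
test $t_\psi$ of the lemma, which lies in $O(y_i,3r_i)$.

As $B$ varies, there are at most $2^{i-1}$ possibilities for $U_{i-1}$,
and hence for the test $t_\psi$ at step $i$. Let $\mathcal L_j$ consist of
all these tests, for all $i$ belonging to the $j$-th cover. This is a
finite set independent of $B$.

The compacta $B\cap\overline O(U_i,\varepsilon_i)$ decrease, lie in $U^+$,
and pass $t^+$. So their intersection $L$ passes $t^+$. Let $x\in L$ and
$j\geqslant1$. Take a ball $O(y_i,r_i/2)$ of the $j$-th cover containing
$x$. In Case 1 we would have $\dist(x,U_i)>r_i/2>\varepsilon_i$, which is
false. Thus Case 2 occurred at step $i$, and $B$ winds in a test of
$\mathcal L_j$ lying in $O(x,4\eta_j)\subset O(x,2^{-j})$.
\end{proof}

\subsection{Construction of the families}

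For each test $t$ with non-empty open set, let $\mathcal L(t)$ be the
termwise union of the sequences from Statements \ref{point} and
\ref{loop}. Every $2$-cell $B$ which winds in $t$ contains a compactum
$K(B,t)$ that meets $F_t$, passes $t^+$, and consists of
$\mathcal L(t)$-regular points. If $t$ lies in $O(x,r)$, then
$K(B,t)\subset O(x,3r)$. Tests with empty open set play no role, and we
discard them.

Fix a test $t_0$ in which some $2$-cell winds. Define finite sets of tests
by
$$
\mathcal M_0=\{t_0\},\qquad
\mathcal M_j=\bigcup_{i<j}\ \bigcup_{t\in\mathcal M_i}\mathcal L_j(t).
$$
Let $B$ wind in $t_0$. Put $E_0=K(B,t_0)$. To obtain $E_j$, add to
$E_{j-1}$ all the sets $K(B,t)$ such that $t\in\mathcal M_j$, the cell $B$
winds in $t$, and $t$ lies in $O(x,2^{-j})$ for some $x\in E_{j-1}$. Then
$E_j\subset O(E_{j-1},3\cdot2^{-j})$.

Every $x\in E_{j-1}$ is $\mathcal L(t')$-regular for some
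$t'\in\mathcal M_i$ with $i<j$. Hence at least one of the added sets lies
in $O(x,3\cdot2^{-j})$.

Let $E(B)\subset B$ be the closure of $\bigcup_jE_j$. Each of its points is
within $6\cdot2^{-j}$ of $E_{j-1}$. Therefore $E=E(B)$ satisfies the
following condition.

\begin{quote}
$(*)$ For each $x\in E$ and each $j\geqslant1$, there is a
$t\in\mathcal M_j$ such that $E\cap\overline O(x,9\cdot2^{-j})$ meets $F_t$
and passes $t^+$.
\end{quote}

All the sets $E(B)$ lie in one bounded subset of $\R^k$. So the closure
$\mathcal B(t_0)$ of the family of these sets is compact. Each of its
members satisfies $(*)$. Indeed, let $E(B_l)\to E$ and $x\in E$. Choose
$x_l\in E(B_l)$ tending to $x$. After passing to a subsequence, the same
$t\in\mathcal M_j$ serves for all $l$, and the sets
$E(B_l)\cap\overline O(x_l,9\cdot2^{-j})$ converge. Their limit lies in
$E\cap\overline O(x,9\cdot2^{-j})$, meets $F_t$, and passes $t^+$.

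Condition $(*)$ gives property (ii) for $\mathcal B(t_0)$. It also gives
(iii): take $F=\bigcup_{t\in\mathcal M_j}F_t$ with $9\cdot2^{-j}<r$.

Finally, let $t_0$ run over the following countable set of tests. The set
$U$ is a finite union of open cubes with rational vertices, and $\alpha$
runs over representatives of the homotopy classes of maps
$\overline U\to S^1$. For any $2$-cell $B$, a homeomorphism
$\partial B\to S^1$ extends over the closure of such a neighborhood $U$ of
$\partial B$. So $B$ winds in one of these tests $t_0$, and contains the
member $E(B)$ of $\mathcal B(t_0)$. This gives (i).
\qed

\end{document}
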